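\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{nota}[thm]{Notation}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title[Patching along level sets]{Patching along Level Sets and the Local-Global Principle over Analytic Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G22, 14G12, 11E08}

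\begin{document}

\begin{abstract}
We give a short proof of Mehmeti's local-global principles for the field of overconvergent meromorphic functions on a fiber of a relative Berkovich curve. If the principle failed, there would be a minimal closed subset of the fiber carrying no meromorphic solution. We cut this set in two along a level set of a rational function, and glue solutions on the two halves by one application of the contraction principle in a ring of Laurent series. No special covers are constructed and no earlier patching theorem is used. We also remove the smoothness hypothesis from the principle with respect to completions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Harbater, Hartmann and Krashen \cite{HHK} used the field patching of \cite{HH} to prove a local-global principle for varieties that are homogeneous under a rational group, over the function field of a curve over a complete discretely valued field. Working on Berkovich curves, Mehmeti extended it to all complete ultrametric fields in \cite{Meh19}. In \cite{Meh}, she proved it around certain fibers of a relative analytic curve, where the field of constants is a local ring of the base and need not be complete. The purpose of this paper is to give a much simpler proof of this last result.

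\subsection*{Overview and main results}

\begin{defn*}[\cite{HHK}, \cite{Meh19}]
An action of an algebraic group $G$ on a variety $H$ over a field $F$ is \emph{strongly transitive} if, for every field $L$ containing $F$, the set $H(L)$ consists of at most one $G(L)$-orbit.
\end{defn*}

Fix a complete non-trivially valued ultrametric field $k$, a good normal $k$-analytic space $S$, and a point $x\in S$ whose local ring $K:=\cO_{S,x}$ is a field. Let $\pi:C\to S$ be a proper flat relative curve. Write $C_x=\pi^{-1}(x)$, and $C_Z=\pi^{-1}(Z)$ for a connected affinoid neighborhood $Z$ of $x$. We denote by $\sM$ the sheaf of meromorphic functions. For a field extension $F/K$, let $V(F)$ be the set of non-trivial rank one valuations of $F$ whose restriction to $K$ is trivial or is the valuation defined by $x$, and let $F_v$ be the completion at $v\in V(F)$.

\begin{thm*}[Theorem \ref{main}]
Assume that $\dim S<\dim_{\mathbb Q}(\mathbb R_{>0}/|k^\times|)\otimes_{\mathbb Z}\mathbb Q$ and that $C_x$ is non-empty, normal and irreducible. Assume also that $\pi$ is algebraic over some $Z$, or that $C_x$ is smooth. Then $F:=\varinjlim_Z\sM(C_Z)$ is the function field of a curve over $K$. If a connected rational linear algebraic group $G/F$ acts strongly transitively on a variety $H/F$, the following are equivalent:
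\begin{enumerate}
\item[(a)] $H(F)\neq\emptyset$;
\item[(b)] $H(\sM_{C,u})\neq\emptyset$ for all $u\in C_x$;
\item[(c)] $H(F_v)\neq\emptyset$ for all $v\in V(F)$.
\end{enumerate}
\end{thm*}

This contains the main theorem \cite[Theorem 7.10]{Meh} and its variant for smooth fibers \cite[Corollary 7.11]{Meh}. There, (c) is treated only if $H$ is smooth or $\operatorname{char}k=0$, and the variant requires $S$ to be strict and regular. The algebraic form \cite[Theorem 7.13]{Meh} is contained in Corollary \ref{algebraic}.

The proof in \cite{Meh} fixes a finite map to $\mathbb P^1$, refines an open cover of $C_x$ to a ``nice cover'' with a parity function, and thickens it to a cover of some $C_Z$ by connected affinoid domains. The pieces are bounded by sets $\{|P|=r\}$ for arbitrary irreducible polynomials $P$, and several norms on these sets have to be compared uniformly in $Z$. This occupies Sections 2, 3, 4 and 6 of \cite{Meh}. Two observations let us do without it.

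\begin{enumerate}
\item \emph{One cut is enough.} By Zorn's lemma, it suffices to glue solutions given on the two halves $Y\cap\{|t|\leqslant r\}$ and $Y\cap\{|t|\geqslant r\}$ of a closed set $Y\subseteq C_x$, with $t\in F$. For suitable $r$ the level set $\{|t|=r\}$ is finite. The transition element then extends by the identity to the whole level set, and it can be factored on the two halves of $C_x$ itself. So the shape of $Y$ is irrelevant.
\item \emph{The cutting function can serve as the coordinate.} As only one cut is made, we may use $t$ as the map to $\mathbb P^1$. All the analysis then takes place on standard annuli, where splitting a Laurent series into two parts has norm at most $1$, whatever $Z$ is.
\end{enumerate}

In particular, we do not use the structure theory of analytic curves.

\subsection*{Relation to earlier work}
The deduction of gluing from factorization in $G$ is due to \cite{HHK}. So is the plan for factorization: successive approximation in a rational chart, as in Cartan's lemma, followed by a density argument. Cutting at type 3 points, descending to the line by Weil restriction, and passing from completions to germs by Henselianity all come from \cite{Meh19,Meh}. The reduction to two halves is modeled on Cousin's bisection argument and on Tate's reduction to Laurent covers \cite{Tate} (see also \cite[\S2.4]{KL}). Our contribution is to bring this reduction to the present problem, through the two observations above. No result of \cite{HHK,Meh19,Meh} is used in our proofs.

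We know of no proof of the theorem other than that of \cite{Meh}. For quadratic forms, Becher, Daans, Grimm, Manzano-Flores and Zaninelli \cite[\S4]{BDGMZ} prove a valuative local-global principle over every Henselian field of rank one and characteristic different from $2$. They take the complete case \cite{Meh19} as input, and their reduction to it passes through a purely inseparable extension of $F$, so it does not directly apply to a general $H$. Bruneaux and Scavia \cite{BS} use comb smoothing for a different problem over Henselian rings, concerning reductive groups defined on a smooth model.

\subsection*{Organization of the manuscript}
The standard results that we use are listed in the Preliminaries. Section \ref{s1} proves the factorization at one point of the relative projective line, and Section \ref{s2} transfers it to level sets on a curve. Section \ref{s3} contains the local-global principles. The Appendix shows that $\pi$ is algebraic around a smooth fiber; it is needed only for that variant of the theorem.

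\section*{Preliminaries}

A \emph{variety} is a separated scheme of finite type over a field. A connected linear algebraic group is \emph{rational} if some non-empty open subset of it is isomorphic to an open subset of an affine space. Such a group is smooth and geometrically irreducible. For a valued field $K$, we write $\sqrt{|K^\times|}$ for the divisible hull of $|K^\times|$ in $\mathbb R_{>0}$.

\smallskip
\emph{Analytic spaces.} These are taken in the sense of Berkovich. On a good space, the stalk of $\sM$ at a point is the total ring of fractions of the local ring. Below, $\cY$ is a scheme of finite type over an affinoid algebra $A$.
\begin{enumerate}
\item[(P1)] The local rings of a good space are Noetherian and Henselian, and their residue fields are Henselian valued fields \cite[2.1.4, 2.1.5, 2.3.3]{Ber93}.
\item[(P2)] The map $\cY^{\an}\to\cY$ is flat and surjective, its formation commutes with base change, and $\cY$ is proper over $A$ if and only if $\cY^{\an}$ is \cite[\S2.6]{Ber93}. A point of $\cY^{\an}$ is normal if and only if its image is, and affinoid domains of normal spaces are normal \cite[Th\'eor\`eme 3.4]{Duc09}. A variety over a complete field is connected if and only if its analytification is \cite[3.4.8]{Ber90}.
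\item[(P3)] If $\cY=\Spec B$ and $B'$ is a finite $B$-algebra, then a point $y\in\cY^{\an}$ has finitely many preimages $s$ in $(\Spec B')^{\an}$, and $\prod_s\cO_s=\cO_y\otimes_BB'$ \cite[2.1.6 and proof of 2.6.10]{Ber93}.
\item[(P4)] If $\cY$ is proper over $A$, analytification is an equivalence between the categories of coherent sheaves on $\cY$ and on $\cY^{\an}$ (\cite{Kopf}, \cite[Annexe A]{Poi}).
\item[(P5)] The norm of a reduced affinoid algebra is equivalent to its supremum norm \cite[2.1.4]{Ber90}.
\end{enumerate}

\emph{Sections over closed sets.} Let $\mathscr F$ be a sheaf of sets on a compact Hausdorff space. For a closed subset $Y$, let $\mathscr F(Y)$ be the set of continuous sections over $Y$ of the \'etal\'e space of $\mathscr F$. Sections over two closed sets glue as soon as they have the same germ at each point of the intersection, since continuous maps do. Moreover:
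\begin{enumerate}
\item[(P6)] $\mathscr F(Y)=\varinjlim_W\mathscr F(W)$, where $W$ runs over the open neighborhoods of $Y$ \cite[II.3.3]{God}.
\end{enumerate}

\emph{Weil restriction.} Restriction of scalars along a finite field extension, separable or not, preserves affine spaces, open immersions and smooth connected affine groups (\cite[\S7.6]{BLR}, \cite[A.5.2, A.5.9]{CGP}). Over an infinite field, a non-empty open subset of an affine space has a rational point, so its restriction is non-empty. Hence:
\begin{enumerate}
\item[(P7)] Weil restriction along a finite extension of infinite fields preserves connected rational linear algebraic groups.
\end{enumerate}

\section{Patching}\label{s1}

\begin{set}\label{base}
Let $k$ be a complete non-trivially valued ultrametric field, $S$ a good normal $k$-analytic space, and $x\in S$ a point such that $K:=\cO_{S,x}$ is a field. By (P1), $K$ is a Henselian valued field; its completion is $\widehat K=\mathcal H(x)$.

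The letter $Z$ always denotes a connected affinoid neighborhood of $x$. The ring $A_Z:=\cO(Z)$ is a normal domain, and we give it the supremum norm $\|\cdot\|_Z$, as (P5) allows. The map $A_Z\to K$ is flat, hence injective, so $K=\bigcup_ZA_Z$.
\end{set}

Let $r\in\mathbb R_{>0}\setminus\sqrt{|K^\times|}$, and let $T$ be the coordinate of $\mathbb P^{1,\an}_S$. At a point over $x$ where $|T|=r$, non-zero monomials of different degrees have different absolute values. So there is exactly one such point $\eta$ (it is of type 3 in the fiber). Let $R$ be the local ring of $\mathbb P^{1,\an}_S$ at $\eta$, and put $|a|=|a(\eta)|$ for $a\in R$.

The letter $N$ denotes an annulus $\{r_1\leqslant|T|\leqslant r_2\}\subseteq\mathbb P^{1,\an}_Z$ with $0<r_1<r<r_2$. The Banach algebra $\cO(N)$ consists of the series $a=\sum_{n\in\mathbb Z}a_nT^n$, with $a_n\in A_Z$, that converge on $N$. Its supremum norm, computed fiber by fiber, is
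\[
\|a\|_N=\max_{n}\ \|a_n\|_Z\max(r_1^n,r_2^n).
\]
Put $a^+=\sum_{n\geqslant0}a_nT^n$ and $a^-=\sum_{n<0}a_nT^n$. Then $a^+$ is analytic on $\{|T|\leqslant r_2\}\subseteq\mathbb P^{1,\an}_Z$, while $a^-$ is analytic on $\{|T|\geqslant r_1\}$, and
\begin{equation}\label{split}
a=a^++a^-,\qquad \|a^\pm\|_N\leqslant\|a\|_N.
\end{equation}

\begin{lm}\label{R}
The ring $R$ is a field, it is the filtered union of the rings $\cO(N)$, and $|a|=\inf_N\|a\|_N$ for $a\in R$. The subfield $K(T)$ is dense in $(R,|\cdot|)$.
\end{lm}

\begin{proof}
The annuli form a filtered family of compact neighborhoods of $\eta$ with intersection $\{\eta\}$, hence a basis of neighborhoods. This gives $R=\varinjlim\cO(N)$ and, by continuity, the formula for $|a|$. For $a\in\cO(N)$ we have $|a|=\max_n|a_n(x)|r^n$. As $A_Z\subseteq K$, this vanishes only if $a=0$. So $\cO(N)$ embeds in $R$, and the maximal ideal of $R$ is zero. Finally, $a$ is the limit of its truncations.
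\end{proof}

In particular, $a^+$ and $a^-$ are well defined for every $a\in R$.

\begin{thm}\label{factor}
Let $L_+,L_-$ be subfields of $R$ containing $K(T)$, such that $a^+\in L_+$ and $a^-\in L_-$ for all $a\in R$. Then $G(R)=G(L_+)\,G(L_-)$ for every connected rational linear algebraic group $G$ over $K(T)$.
\end{thm}

\begin{proof}
\emph{(a) A chart.} Since $K(T)$ is infinite, we can translate a rational chart so as to identify an open neighborhood $U$ of $1$ in $G$ with an open subset of $\mathbb A^m_{K(T)}$, with $1$ corresponding to $0$. The group law, written $*$ in this chart, is regular at $(0,0)$ and satisfies $a*0=a$ and $0*b=b$. Hence
\[
a*b=a+b+\frac{P(a,b)}{1+Q(a,b)},
\]
where $Q$ is a polynomial without constant term and $P$ is an $m$-tuple of polynomials without terms of degree $\leqslant1$. We choose the denominator so that $1+Q(a,b)\neq0$ implies that $a$, $b$ and their product lie in $U$.

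The finitely many coefficients of $P$ and $Q$ lie in some $\cO(N_0)$. Rescaling the chart by $c\in k^\times$ replaces $P$ and $Q$ with $c^{-1}P(ca,cb)$ and $Q(ca,cb)$. Taking $c$ small, we may assume that all coefficients have norm at most $1$ on $N_0$, hence on every $N\subseteq N_0$.

\emph{(b) Elements close to $1$.} We give tuples the maximum norm. Let $\Omega=\{w\in R^m:|w|<1\}$ and $w\in\Omega$. By Lemma \ref{R}, there is $N\subseteq N_0$ with $w\in\cO(N)^m$ and $\rho:=\|w\|_N<1$. On the complete metric space $\mathbb B=\{z\in\cO(N)^m:\|z\|_N\leqslant\rho\}$, define
\[
\Phi(z)=w-\frac{P(z^+,z^-)}{1+Q(z^+,z^-)}.
\]
By \eqref{split} and the ultrametric inequality, $z\mapsto P(z^+,z^-)$ is bounded by $\rho^2$ and $\rho$-Lipschitz on $\mathbb B$, and $z\mapsto Q(z^+,z^-)$ is bounded by $\rho$ and $1$-Lipschitz. So $1+Q(z^+,z^-)$ is a unit, and its inverse is bounded by $1$ and $1$-Lipschitz. Therefore $\Phi$ maps $\mathbb B$ to itself and is $\rho$-Lipschitz. Its fixed point $z$ satisfies $w=z^+*z^-$, with $z^\pm\in U(L_\pm)$. Thus $\Omega$ is an open neighborhood of $1$ in the topological group $G(R)$, and $\Omega\subseteq G(L_+)G(L_-)$.

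\emph{(c) Arbitrary elements.} Let $g\in G(R)$. The open subset $U_R\cap gU_R^{-1}$ of $\mathbb A^m_R$ is non-empty, so it contains a point $\gamma_0$ with coordinates in the infinite field $K(T)$. Then $\gamma_0^{-1}g\in U(R)$. By Lemma \ref{R}, $U(K(T))$ is dense in $U(R)$, so there is $\gamma_1\in U(K(T))$ with $\gamma_1^{-1}\gamma_0^{-1}g\in\Omega$. Since $\gamma_0\gamma_1\in G(L_+)$, we conclude by (b).
\end{proof}

\section{Relative proper curves}\label{s2}

\begin{set}\label{curve}
In Setting \ref{base}, let $\cC$ be a proper scheme over some $A_{Z_0}$ such that $X:=\cC\otimes_{A_{Z_0}}K$ is a normal integral curve. Let $F$ be the function field of $X$, and put $C=\cC^{\an}$. For $Z\subseteq Z_0$, put $\cC_Z=\cC\otimes_{A_{Z_0}}A_Z$ and $C_Z=\cC_Z^{\an}$.
\end{set}

The space $C$ is compact Hausdorff, so the $C_Z$ form a basis of neighborhoods of the fiber $C_x=(X_{\widehat K})^{\an}$. This fiber is connected. Indeed, $\cO(X)$ is a finite extension of the Henselian field $K$, so the ring $\cO(X_{\widehat K})=\cO(X)\otimes_K\widehat K$ is local, and (P2) applies.

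\subsection{Meromorphic functions around the fiber}

\begin{lm}\label{stalk}
Let $u\in C_x$, with image $\xi\in X$. Then $\cO_{C,u}$ is a domain, and there is a natural injective local homomorphism $\cO_{X,\xi}\to\cO_{C,u}$. In particular, $\sM_{C,u}$ is a field containing $F$.
\end{lm}

\begin{proof}
Since $\Frac A_Z\subseteq K$, the curve $X$ is obtained from the generic fiber $X_Z$ of $\cC_Z$ by a field extension. So $X_Z$ is normal and integral, and it contains the image $\xi_Z$ of $u$. By (P2), $\cO_{C,u}=\cO_{C_Z,u}$ is a normal local ring, faithfully flat over $\cO_{\cC_Z,\xi_Z}=\cO_{X_Z,\xi_Z}$. It remains to note that $\cO_{X,\xi}=\varinjlim_Z\cO_{X_Z,\xi_Z}$.
\end{proof}

\begin{nota}
Let $\sM^\dagger$ be the restriction of the sheaf $\sM_C$ to the topological space $C_x$. It is a sheaf of $F$-algebras with stalks $\sM_{C,u}$, and $\sM^\dagger(C_x)=\varinjlim_Z\sM(C_Z)$ by (P6). For an $F$-variety $H$, let $H^\dagger$ be the sheaf on $C_x$ associated with $W\mapsto H(\sM^\dagger(W))$. As $H$ is of finite type, its stalks are the sets $H(\sM_{C,u})$.
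\end{nota}

\begin{rem}[Identity principle]\label{identity}
Every germ of $\sM^\dagger$ is zero or invertible, and both conditions are open. So the set where a section of $\sM^\dagger$ has zero germ is open and closed in its domain. If this set is empty, the section is invertible.
\end{rem}

The first part of the next statement uses the classical argument with the ideal of denominators; compare \cite[Appendix I]{Meh}.

\begin{prop}\label{global}
\begin{enumerate}
\item We have $F=\sM^\dagger(C_x)=\varinjlim_Z\sM(C_Z)$.
\item If $H$ is an $F$-variety with $H^\dagger(C_x)\neq\emptyset$, then $H(F)\neq\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $f\in\sM(C_Z)$. The ideal sheaf $\mathscr I=\{a\in\cO:af\in\cO\}$ is coherent: where $f=p/q$, it is the kernel of $p:\cO\to\cO/q\cO$. By (P4), the two maps $\mathscr I\to\cO$ given by $a\mapsto a$ and $a\mapsto af$ come from morphisms $\alpha,\beta:I\to\cO_{\cC_Z}$ of coherent sheaves on $\cC_Z$. Pick $u\in C_x$, with image $\xi_Z\in\cC_Z$. Since $\mathscr I_u\neq0$, there is $e\in I_{\xi_Z}$ with $\alpha(e)\neq0$. Then $f$ and $\beta(e)/\alpha(e)\in F$ have the same germ at $u$. By Remark \ref{identity}, they agree on the connected space $C_x$.

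(2) Let $h\in H^\dagger(C_x)$. The space $C_x$ is locally connected, and $\sM^\dagger(W)$ is a field for every non-empty connected open $W$, by Remark \ref{identity}. Hence the image point of $h_u:\Spec\sM_{C,u}\to H$ is locally constant in $u$, and so constant. In an affine open neighborhood of this point, the coordinates of $h$ are global sections of $\sM^\dagger$. By (1) they lie in $F$.
\end{proof}

\subsection{Patching along a level set}

Let $t\in F$ be transcendental over $K$. It defines a finite morphism $X\to\mathbb P^1_K$, and we view $F$ as a finite extension of $K(T)$ through $T\mapsto t$. For $Z$ small enough, this morphism comes from a finite morphism $\cC_Z\to\mathbb P^1_{A_Z}$ \cite[8.8.2, 8.10.5]{EGA}, whose analytification we also call $t$. For $r\in\mathbb R_{>0}\setminus\sqrt{|K^\times|}$, put
\[
C^+=\{u\in C_x:|t(u)|\leqslant r\},\quad C^-=\{u\in C_x:|t(u)|\geqslant r\},\quad \Sigma=C^+\cap C^-,
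\]
where $|t|=\infty$ at the poles. We call such a pair $(C^+,C^-)$ a \emph{cut}. The two sets are closed and cover $C_x$.

\begin{prop}\label{cut}
For every cut and every connected rational linear algebraic group $G$ over $F$,
\[
\prod_{s\in\Sigma}G(\sM_{C,s})=G(\sM^\dagger(C^+))\cdot G(\sM^\dagger(C^-)).
\]
\end{prop}

\begin{proof}
With the notation of Section \ref{s1}, $\Sigma=t^{-1}(\eta)$. Let $\Spec B'$ be the preimage of $\mathbb A^1_{A_Z}$ in $\cC_Z$, so that $K(T)\otimes_{A_Z[T]}B'=F$. By (P3), $\Sigma$ is finite and
\[
E:=\prod_{s\in\Sigma}\cO_{C,s}=R\otimes_{K(T)}F.
\]
In particular $\Sigma\neq\emptyset$. Each $\cO_{C,s}$ is a domain that is finite over the field $R$, so it equals $\sM_{C,s}$.

Put $E_\pm=\sM^\dagger(C^\pm)$. An open and closed subset of $C^\pm$ that misses $\Sigma$ is open and closed in $C_x$, hence empty. By Remark \ref{identity}, it follows that $E_\pm\to E$ is injective, and that an element of $E_\pm$ which is invertible in $E$ is invertible in $E_\pm$. So the intersection $L_\pm:=R\cap E_\pm$, taken in $E$, is a subfield of $R$ containing $K(T)$. It contains $a^\pm$ for all $a\in R$, because the pullback of $a^\pm$ by $t$ is analytic on a neighborhood of $C^\pm$ in $C$.

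By (P7), Theorem \ref{factor} applies to the Weil restriction of $G$ from $F$ to $K(T)$. It gives
\[
G(E)=G(L_+\otimes_{K(T)}F)\cdot G(L_-\otimes_{K(T)}F),
\]
and $L_\pm\otimes_{K(T)}F\subseteq E_\pm$.
\end{proof}

\begin{lm}\label{separate}
Assume $\sqrt{|K^\times|}\neq\mathbb R_{>0}$. If $u,u'\in C_x$ are distinct, there is a cut such that neither $C^+$ nor $C^-$ contains both of them.
\end{lm}

\begin{proof}
The curve $X$ is projective, so some affine open $\Spec B\subseteq X$ contains the images of $u$ and $u'$. These points are then distinct multiplicative seminorms on $B\otimes_K\widehat K$. As $K$ is dense in $\widehat K$, they differ on some $t\in B$. This $t$ is transcendental over $K$, since the absolute value of the Henselian field $K$ extends uniquely to finite extensions. The complement of $\sqrt{|K^\times|}$ in $\mathbb R_{>0}$ contains a coset of this dense subgroup, so it contains some $r$ strictly between $|t(u)|$ and $|t(u')|$.
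\end{proof}

\section{The local-global principles}\label{s3}

In \S\ref{germs} and \S\ref{valuations} we work in Setting \ref{curve} and assume $\sqrt{|K^\times|}\neq\mathbb R_{>0}$. We fix a connected rational linear algebraic group $G/F$ acting strongly transitively on a variety $H/F$.

\subsection{With respect to germs of meromorphic functions}\label{germs}

\begin{thm}\label{LG1}
We have $H(F)\neq\emptyset$ if and only if $H(\sM_{C,u})\neq\emptyset$ for all $u\in C_x$.
\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{stalk}. Assume that it holds. Call a closed set $Y\subseteq C_x$ \emph{insoluble} if $H^\dagger(Y)=\emptyset$. If $H(F)=\emptyset$, then $C_x$ is insoluble by Proposition \ref{global}.

The intersection of a chain of insoluble sets is insoluble. Indeed, a section over the intersection would extend to an open neighborhood by (P6), and by compactness this neighborhood would contain a member of the chain. By Zorn's lemma there is a minimal insoluble set $Y$. It is not empty, and by assumption it is not a single point. By Lemma \ref{separate}, there is a cut such that $Y^\pm:=Y\cap C^\pm$ are both proper subsets of $Y$. By minimality, there are sections $h_\pm\in H^\dagger(Y^\pm)$.

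For $s\in\Sigma\cap Y$, strong transitivity over the field $\sM_{C,s}$ provides $g_s\in G(\sM_{C,s})$ with $h_{+,s}=g_sh_{-,s}$. For $s\in\Sigma\setminus Y$, put $g_s=1$. By Proposition \ref{cut}, we can write $(g_s)_{s\in\Sigma}=g_+g_-$ with $g_\pm\in G(\sM^\dagger(C^\pm))$. The sections
\[
g_+^{-1}h_+\in H^\dagger(Y^+)\qquad\text{and}\qquad g_-h_-\in H^\dagger(Y^-)
\]
have the same germ at every point of $Y^+\cap Y^-=\Sigma\cap Y$. They glue to a section over $Y$, a contradiction.
\end{proof}

\subsection{With respect to valuations}\label{valuations}

For $v\in V(F)$, let $F_v^h$ be the Henselization of $F$ at $v$. As $v$ has rank one, this is the separable algebraic closure of $F$ in $F_v$.

\begin{lm}\label{hensel}
For every $u\in C_x$, there are $v\in V(F)$ and an $F$-embedding $F_v^h\to\sM_{C,u}$.
\end{lm}

\begin{proof}
Let $\xi$ be the image of $u$ in $X$. We use Lemma \ref{stalk} and (P1).

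If $\xi$ is closed, let $v$ be the order of vanishing at $\xi$, which is trivial on $K$. The local homomorphism $\cO_{X,\xi}\to\cO_{C,u}$ extends to the Henselization of $\cO_{X,\xi}$. A uniformizer has non-zero image, and inverting it gives the embedding.

If $\xi$ is the generic point, then $F\subseteq\cO_{C,u}$, and $f\mapsto|f(u)|$ defines a valuation $v$ on $F$ extending that of $K$. The residue field of $\cO_{C,u}$ is a Henselian valued extension of $(F,v)$, so $F_v^h$ embeds in it. This embedding lifts to the Henselian local ring $\cO_{C,u}$, because $F_v^h/F$ is separable algebraic.
\end{proof}

\begin{lm}\label{smooth}
If $H(F_v)\neq\emptyset$ for the valuation $v$ of some closed point of $X$, then $H_{\mathrm{red}}$ is smooth over $F$.
\end{lm}

\begin{proof}
Since $G$ is smooth, it acts on $H_{\mathrm{red}}$, and we may assume $H$ reduced. The extension $F_v/F$ is separable, as $X$ is excellent. So the closure of the image of an $F_v$-point is generically smooth, and $H$ has a point over a separable closure $F^s$. The orbit map $G_{F^s}\to H_{F^s}$ of this point is surjective with reduced target, hence schematically dominant. It remains so over an algebraic closure $\overline F$. Therefore $H_{\overline F}$ is reduced. It then has a smooth closed point, and it is smooth by transitivity.
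\end{proof}

\begin{thm}\label{LG2}
We have $H(F)\neq\emptyset$ if and only if $H(F_v)\neq\emptyset$ for all $v\in V(F)$.
\end{thm}

\begin{proof}
Only sufficiency needs proof. Replacing $H$ with $H_{\mathrm{red}}$ does not change its points over fields, so by Lemma \ref{smooth} we may assume $H$ smooth. Let $v\in V(F)$. Choose an open $H_0\subseteq H$ with $H_0(F_v)\neq\emptyset$ and an \'etale map $\varphi:H_0\to\mathbb A^d_F$. By the inverse function theorem, $\varphi(H_0(F_v))$ is open in $F_v^d$, so it contains a point of $F^d$. The fiber of $\varphi$ over this point is \'etale over $F$ and has an $F_v$-point, which is therefore an $F_v^h$-point. Thus $H(F_v^h)\neq\emptyset$ for all $v\in V(F)$. We conclude by Lemma \ref{hensel} and Theorem \ref{LG1}.
\end{proof}

\subsection{Summary of results}

\begin{thm}\label{main}
In Setting \ref{base}, assume $\dim S<\dim_{\mathbb Q}(\mathbb R_{>0}/|k^\times|)\otimes_{\mathbb Z}\mathbb Q$. Let $\pi:C\to S$ be a proper flat relative curve whose fiber $C_x$ is non-empty, normal and irreducible. Assume that, for some $Z_0$, the space $\pi^{-1}(Z_0)$ is the analytification of a scheme $\cC$ of finite type over $A_{Z_0}$; this is automatic if $C_x$ is smooth.

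Then $\cC\otimes_{A_{Z_0}}K$ is a normal integral projective curve, with function field $F=\varinjlim_Z\sM(\pi^{-1}(Z))$. If a connected rational linear algebraic group $G/F$ acts strongly transitively on a variety $H/F$, then:
\begin{enumerate}
\item $H(F)\neq\emptyset\iff H(\sM_{C,u})\neq\emptyset$ for all $u\in C_x$;
\item $H(F)\neq\emptyset\iff H(F_v)\neq\emptyset$ for all $v\in V(F)$.
\end{enumerate}
\end{thm}

\begin{proof}
For the existence of $\cC$ when $C_x$ is smooth, see the Appendix. Put $X=\cC\otimes_{A_{Z_0}}K$, so that $C_x=(X_{\widehat K})^{\an}$. By (P2), $\cC$ is proper and $X_{\widehat K}$ is a normal connected curve. Hence so is $X$, and we are in Setting \ref{curve}. The rational rank of $|K^\times|/|k^\times|=|\mathcal H(x)^\times|/|k^\times|$ is at most $\dim S$ \cite[\S1.4]{Duc18}, so $\sqrt{|K^\times|}\neq\mathbb R_{>0}$. Now apply Proposition \ref{global} and Theorems \ref{LG1} and \ref{LG2}.
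\end{proof}

\begin{cor}\label{algebraic}
In Setting \ref{base}, assume $\sqrt{|K^\times|}\neq\mathbb R_{>0}$, which holds under the above bound on $\dim S$. Let $F/K$ be a finitely generated extension of transcendence degree one. If a connected rational linear algebraic group $G/F$ acts strongly transitively on a variety $H/F$, then $H(F)\neq\emptyset$ if and only if $H(F_v)\neq\emptyset$ for all $v\in V(F)$.
\end{cor}

\begin{proof}
The normal projective curve over $K$ with function field $F$ is defined by finitely many equations, whose coefficients lie in some $A_{Z_0}$. They define a scheme $\cC$ as in Setting \ref{curve}, and Theorem \ref{LG2} applies.
\end{proof}

\section*{Appendix: Algebraicity around a smooth fiber}

For $S$ strict and regular, the following is contained in \cite[Theorem 5.4]{Meh}, where it is credited to Ducros. We keep from that proof the idea of using a multisection as a divisor, and replace the theory of relative ampleness with Riemann's count of principal parts.

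\begin{prop*}
In Setting \ref{base}, let $\pi:C\to S$ be proper and flat, with $C_x$ a non-empty smooth connected curve. Then $\pi^{-1}(Z)$ is the analytification of a projective $A_Z$-scheme for some $Z$.
\end{prop*}

\begin{proof}
We may replace $S$ with any $Z$. Then $C$ is good and compact Hausdorff, and any closed subset of $C$ that misses $C_x$ can be removed by shrinking $S$ again.

\emph{(a) A divisor.} A flat boundaryless morphism of good spaces is smooth at the smooth points of its fibers \cite[5.3.4, 5.4.8]{Duc18}. So there are an open $W\subseteq C$ meeting $C_x$ and an \'etale $S$-morphism $\tau:W\to\mathbb A^{1,\an}_S$. Such a map is flat, unramified and open, with discrete fibers \cite[\S\S3.1--3.3]{Ber93}. The points algebraic over $K$ are dense in $\mathbb A^{1,\an}_{\widehat K}$, since rigid points are dense and $K$ is dense in $\widehat K$. Hence there are $u\in W\cap C_x$ and a monic irreducible $P\in K[T]$ vanishing at $\tau(u)$. We may assume $P\in\cO(S)[T]$. Put $f=P(\tau)$; by flatness, it is nowhere a zero divisor. By (P3), the local ring of $\{P=0\}$ at $\tau(u)$ is the field $K[T]/(P)$. As $\tau$ is unramified, $f$ generates the maximal ideal of $\cO_{C,u}$, which is therefore a discrete valuation ring.

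Choose a compact neighborhood $W'\subseteq W$ of $u$ such that $u$ is the only zero of $f$ in $W'\cap C_x$. After shrinking $S$, the function $f$ has no zero on the topological boundary of $W'$. Then $D=\{f=0\}\cap W'$ is an effective Cartier divisor on $C$ that meets $C_x$ only at $u$.

\emph{(b) A function.} For $n\geqslant1$, the inclusion $\cO\subseteq\cO(nD)$ gives an exact sequence of $K$-vector spaces
\[
(\pi_*\cO(nD))_x\longrightarrow f^{-n}\cO_{C,u}/\cO_{C,u}\longrightarrow(R^1\pi_*\cO)_x.
\]
The middle term has dimension at least $n$. The last one is finite-dimensional, because higher direct images of coherent sheaves under proper maps are coherent (Kiehl's theorem, \cite[3.3.5]{Ber90}). So the first map is non-zero for large $n$. We obtain a meromorphic function $t$ near $C_x$ which has a pole at $u$ and is analytic at the other points of $C_x$. Since $1/t$ is analytic at $u$, after shrinking $S$ it defines an $S$-morphism $t:C\to\mathbb P^{1,\an}_S$, which is proper because $\pi$ is.

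\emph{(c) Finiteness.} The map $t$ is not constant on the irreducible curve $C_x$, so it has relative dimension zero at every point of $C_x$. Relative dimension is upper semicontinuous \cite[Th\'eor\`eme 4.9]{Duc07}, so after shrinking $S$ all fibers of $t$ are finite. A proper morphism with finite fibers is finite \cite[3.3.7, 3.3.8]{Ber90}. By (P4), the coherent algebra $t_*\cO_C$ comes from a coherent algebra on $\mathbb P^1_{\cO(S)}$. Its relative spectrum is a projective $\cO(S)$-scheme with analytification $C$.
\end{proof}

\begin{thebibliography}{BDGMZ}

\bibitem[BDGMZ]{BDGMZ} K.~J. Becher, N.~Daans, D.~Grimm, G.~Manzano-Flores and M.~Zaninelli, \emph{Sums of squares in function fields over a henselian valued field}, arXiv:2302.11425, version of September 2026.

\bibitem[Ber90]{Ber90} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

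\bibitem[Ber93]{Ber93} V.~G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BS]{BS} M.~Bruneaux and F.~Scavia, \emph{Comb smoothing and local triviality of homogeneous spaces over a relative curve}, arXiv:2607.02014.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[Duc07]{Duc07} A.~Ducros, \emph{Variation de la dimension relative en g\'eom\'etrie analytique $p$-adique}, Compos. Math. 143 (2007).

\bibitem[Duc09]{Duc09} A.~Ducros, \emph{Les espaces de Berkovich sont excellents}, Ann. Inst. Fourier 59 (2009).

\bibitem[Duc18]{Duc18} A.~Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque 400 (2018).

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

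\bibitem[God]{God} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem[HH]{HH} D.~Harbater and J.~Hartmann, \emph{Patching over fields}, Israel J. Math. 176 (2010).

\bibitem[HHK]{HHK} D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. 178 (2009).

\bibitem[KL]{KL} K.~S. Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[K\"op]{Kopf} U.~K\"opf, \emph{\"Uber eigentliche Familien algebraischer Variet\"aten \"uber affinoiden R\"aumen}, Schriftenreihe Math. Inst. Univ. M\"unster (2) 7 (1974).

\bibitem[Meh1]{Meh19} V.~Mehmeti, \emph{Patching over Berkovich curves and quadratic forms}, Compos. Math. 155 (2019); arXiv:1711.00341.

\bibitem[Meh2]{Meh} V.~Mehmeti, \emph{Patching over analytic fibers and the local-global principle}, arXiv:1911.00146. Statement numbers refer to the revised version.

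\bibitem[Poi]{Poi} J.~Poineau, \emph{Raccord sur les espaces de Berkovich}, Algebra Number Theory 4 (2010).

\bibitem[Tat]{Tate} J.~Tate, \emph{Rigid analytic spaces}, Invent. Math. 12 (1971).

\end{thebibliography}

\end{document}
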